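\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\vp}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\begin{document}

\title{Measures of maximal entropy on attracting sets of holomorphic maps on $\mathbb P^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all the measures of maximal entropy on an arbitrary attracting set $A$ of a holomorphic map $f:\PP^k\to\PP^k$. If $A$ has dimension $s$, the ergodic ones are exactly the wedge products $\tau\wedge T^s$ of the attracting currents with the Green current. Their number is finite and does not exceed the Betti number $b_{2s}$ of a trapping region; this bound is sharp. In particular every attractor, and every minimal quasi-attractor, carries a \textit{unique} measure of maximal entropy. No assumption is made on the codimension, the Jacobian, the number of preimages or the Lyapunov exponents.
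\end{abstract}

\section{Introduction.}

Let $f:\PP^k\to\PP^k$ be a holomorphic map of degree $d\ge2$, let $\omega$ be the Fubini--Study form, and let $T=\lim d^{-n}(f^n)^*\omega$ be the Green current. Briend and Duval \cite{BD} proved that $T^k$ is the only measure of maximal entropy of $f$. This measure does not see the proper attractors of $f$, which can be non-algebraic (see \cite{FW}, \cite{JW}). We study here the problem of uniqueness for the \textit{restriction} of $f$ to such a set.

A nonempty open set $U$ is a \textit{trapping region} if $f(\overline U)\subset U$, and then $A=\bigcap_n f^n(U)$ is an \textit{attracting set}. An \textit{attractor} is an attracting set on which $f$ is topologically transitive, and a \textit{quasi-attractor} is a nonempty intersection of attracting sets. The \textit{dimension} of $A$, or of $U$, is the largest $s$ such that $A$ supports a nonzero positive closed current of bidimension $(s,s)$.

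For mixing terminal saddle sets in $\PP^2$, Fornaess and Mihailescu \cite{FM} showed that the measure of maximal entropy is the wedge product of $T$ with the unstable current of Diller and Jonsson \cite{DJ}. Uniqueness comes there from uniform hyperbolicity. For attracting sets, Dinh \cite{Di} constructed an attracting current $\tau$ and a measure of maximal entropy $\tau\wedge T^s$ when $U$ is a fibrewise star-shaped neighbourhood of a linear subspace. Taflin \cite{Ta} removed the geometric assumption. He proved that every attracting set has finitely many attracting currents $\tau_i$, and that the measures $\tau_i\wedge T^s$ are ergodic and have the maximal entropy $s\log d$.

Whether there are other measures of maximal entropy was known only in special cases. Daurat \cite{Da}, building on \cite{Di} and \cite{DT}, proved uniqueness when $k=2$, $U$ is a tubular neighbourhood of a curve, and $f$ has small topological degree or small Jacobian near $A$. Her more general statements are conditional on properties of the invariant currents and of the exponents. Taflin \cite[Section 1]{Ta} raised the problem of uniqueness in a trapping region around $\tau_i$ and left it open. Such regions need not cover $A$, and to our knowledge it was not known, even in $\PP^2$, whether $f|_A$ has only finitely many ergodic measures of maximal entropy.

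\

Our \textbf{main results} are the following.

In \textbf{Theorem \ref{main}} we prove that \textbf{on every attracting set, the ergodic measures of maximal entropy are exactly the measures} $\tau_i\wedge T^s$. In \textbf{Corollary \ref{attr}} we deduce that every attractor has a \textbf{unique} measure of maximal entropy. In \textbf{Corollary \ref{betti}} we bound the number of ergodic ones by the \textbf{Betti number} $b_{2s}(U)$. This gives uniqueness on the whole attracting set in Dinh's setting, in every codimension, and removes the conditions on the degree and the Jacobian from Daurat's uniqueness theorem.

As in \cite{FM}, we compare the dynamics with the number of inverse branches which remain in the set. In \cite{FM} this number is assumed constant or bounded. Here it has to be estimated, and subexponential losses are not allowed. In \textbf{Theorem \ref{count}} we show that for any ergodic measure of entropy $h>0$, and infinitely many $n$, some disk in the stable direction has at least $c\,e^{nh}$ preimages of a fixed size. Zero exponents and critical points are permitted. In \textbf{Theorem \ref{vol}} we show that after exponentially small random perturbations of $f$, volumes of dimension greater than $s$ grow more slowly than $d^{sn}$, on the whole trapping region. The preimages survive these perturbations. This forces any ergodic measure of maximal entropy to have $k-s$ negative exponents, and a second application of Theorem \ref{count} identifies the measure. We do not prove, or need, the uniqueness of invariant currents.

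Several other tools have earlier sources. Averaging over automorphisms, and the subharmonicity which comes with it, are taken from \cite{Di}, \cite{DS}. The use of supports of currents as trapping regions is from \cite{Ta}. Approximate stable disks were used to bound entropy in \cite{dT}, \cite{Du}, and common Lyapunov charts in \cite{BLS}. That neutral directions carry no entropy goes back to \cite{LY}. Theorem \ref{count} replaces the positive recurrence of Markov codings, which is used for automorphisms in \cite{LZ}.

We end with some \textbf{examples}.

\section{Measures of maximal entropy on attracting sets.}

Fix an attracting set $A$ of dimension $s$ with trapping region $U$. If $s=0$ then $A$ is a finite union of sinks, and if $s=k$ then $A=\PP^k$. So we assume $1\le s\le k-1$.

Positivity is meant in the strong sense, and $\|X\|_E$ is the mass of a current $X$ on $E$. We denote by $\cC(E)$ the set of positive closed currents of bidimension $(s,s)$ and mass $1$ supported in $E$. We put $\Lambda=d^{-s}f_*$ on currents of every degree; this operator preserves $\cC(\overline U)$. We write $T=\omega+dd^cG$ with $G$ continuous, and $\omega_n=d^{-n}(f^n)^*\omega$. The constants $C,c>0$ may change from line to line, and CLN stands for the Chern--Levine--Nirenberg inequality.

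We use the following results of Taflin \cite[Section 1]{Ta}.

\begin{itemize}
\item[(T1)] $T^{s+1}$ vanishes near $A$, hence by invariance near $\overline U$.
\item[(T2)] The attracting currents in $\cC(A)$ form a finite nonempty set $\{\tau_1,\dots,\tau_m\}$. Each $\tau_i$ is supported in a trapping region $D_i\subset U$ such that $\frac1n\sum_{j<n}\Lambda^jX\to\tau_i$ for all continuous forms $X\in\cC(D_i)$. Every trapping region $U'\subset U$ with $\cC(U')\ne\emptyset$ contains the support of some $\tau_i$.
\item[(T3)] The measures $\nu_i:=\tau_i\wedge T^s$ are ergodic, and $h_{\nu_i}=h_{top}(f|_A)=s\log d$.
\end{itemize}

A small regularization of $T^{s+1}$ is cohomologous to $\omega^{s+1}$ and vanishes near $\overline U$. So there is a smooth real $(s,s)$-form $\varphi_*$ on $\PP^k$ with
\begin{equation}\label{phi}
dd^c\varphi_*=\omega^{s+1}\quad\text{near }\overline U .
\end{equation}

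\medskip
\textbf{Perturbed iterates.}
For $\xi\in\mathfrak{sl}_{k+1}(\CC)$ let $\sigma_\xi=\exp\xi$ act on $\PP^k$, and put
$$E[t]=\{\sigma_\xi(x):x\in E,\ |\xi|<t\}.$$
Fix a small $r>0$ such that $\sigma_\xi f(\overline U)\subset U$ and $\sigma_\xi f(\overline{D_i})\subset D_i$ for $|\xi|\le r$. Put $a=r/4$ and $b=r/2$. Let $\varrho$ be a probability measure on $\mathfrak{sl}_{k+1}(\CC)$ with a smooth radial density, positive exactly on the open unit ball. For $0\le t\le r$ define
$$K_tX=\int(\sigma_{t\xi})_*X\,d\varrho(\xi),\qquad P_t=K_t\Lambda .$$

\begin{defn}
A \textbf{perturbed iterate} of length $n$, with amplitudes $\vp_1,\dots,\vp_n\in[0,r]$, is a map
$$g=\sigma_{\vp_n\xi_n}\circ f\circ\dots\circ\sigma_{\vp_1\xi_1}\circ f,\qquad|\xi_j|<1 .$$
We denote by $\EE$ the average with respect to $\varrho^{\otimes n}$. Thus $d^{-sn}\EE\,g_*=P_{\vp_n}\cdots P_{\vp_1}$.
\end{defn}

We have $g(\overline U)\subset U$. Summing a geometric series, as in the construction of $T$, gives
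\begin{equation}\label{pot}
d^{-n}g^*\omega=\omega+dd^cv_g,\qquad|v_g|\le C .
\end{equation}

\begin{lem}\label{av}
Let $0<t<t'\le r$. There is a linear operator $R_{t,t'}$, sending positive currents of bidimension $(s,s)$ to positive currents of bidimension $(s+1,s+1)$, such that the following hold.

a) For $X$ positive, $K_{t'}X$ and $R_{t,t'}X$ are smooth forms of sup norm at most $C_{t,t'}\|X\|$. They are strictly positive on $(\supp X)[t']$ and vanish elsewhere. For $K_{t'}$ this holds in every bidimension.

b) $R_{t,t'}+R_{t',t''}=R_{t,t''}$, and $dd^cR_{t,t'}X=K_{t'}X-K_tX$ if $X$ is closed.

c) Let $X\in\cC(f(\overline U))$ and $N\ge0$, and let $\varphi$ be a smooth real $(s,s)$-form with $dd^c\varphi\ge0$ on $U$. Then $\Phi(t_1,t_2):=\langle P_{t_1}^NK_{t_2}X,\varphi\rangle$ is nondecreasing in each variable on $(0,r]^2$, and $\Phi(t,t)$ is convex in $\log t$.
\end{lem}

\begin{proof}
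Let $\varrho_t$ be the image of $\varrho$ by $\xi\mapsto t\xi$. The compactly supported solution of $\Delta u=\varrho_{t'}-\varrho_t$ is smooth, radial, and positive exactly for $|\xi|<t'$. Multiplying it by the appropriate power of the Euclidean K\"ahler form, we get a positive form $\beta$ of bidimension $(1,1)$ with $dd^c\beta=\varrho_{t'}-\varrho_t$. Let $R_{t,t'}X$ be the image of $\beta\times X$ under $(\xi,x)\mapsto\sigma_\xi(x)$. This gives b).

The map $(\xi,x)\mapsto(x,\sigma_\xi(x))$ is a submersion, so both operators have smooth kernels. If $y\in\{x\}[t']$, the differentials at $x$ of the maps $\sigma_\xi$ with $|\xi|<t'$ and $\sigma_\xi(x)=y$ fill an open set of linear isomorphisms. The vectors $\partial_\xi\sigma_\xi(x)$ span the tangent space at $y$. A nonzero weakly positive form cannot vanish on an open set of complex planes, so strict positivity follows.

The function $(\xi_0,\dots,\xi_N)\mapsto\langle X,(\sigma_{\xi_N}f\cdots\sigma_{\xi_1}f\sigma_{\xi_0})^*\varphi\rangle$ is plurisubharmonic. Indeed its $dd^c$ is the direct image of the product of $X$ with a pull-back of $dd^c\varphi$. So $\Phi$ extends to a plurisubharmonic function of complex $(t_1,t_2)$ which depends only on their moduli. This gives c).
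\end{proof}

\begin{defn}
A smooth form $\Omega=\omega+dd^cu$ on $\PP^k$ is \textbf{admissible} if $|u|\le1$, $\Omega\ge\omega/2$ and $du\wedge d^cu\le\Omega$. For a perturbed iterate $g$ of length $n$ we define the measures
$$J_q=J_q(g,\Omega):=d^{-sn}\,g^*\Omega^q\wedge\omega^{k-q},\qquad s\le q\le k .$$
\end{defn}

Notice that $J_s$ is a probability measure. For $q>s$ we have near $\overline U$
\begin{equation}\label{psi}
\Omega^q=dd^c\Psi_q,\qquad \Psi_q:=\varphi_*\wedge\omega^{q-s-1}+u\sum_{j=0}^{q-1}\Omega^j\wedge\omega^{q-1-j},\qquad\pm\Psi_q\le C\Omega^{q-1}.
\end{equation}

\begin{lem}\label{cs}
For each compact $E\subset U$ there are a compact $E'\subset U$ and $C>0$ such that for all perturbed iterates $g$, admissible $\Omega$, $q>s$ and Borel sets $Y$:

a) $J_q(E)\le CJ_{s+1}(E')\le C^2$;

b) $J_{s+1}(E)^2\le C\,J_{s+1}(E'\cap Y)+C\,J_s(E'\setminus Y)$.
\end{lem}

\begin{proof}
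Let $\chi\ge0$ be a cut-off function supported in $U$ and equal to $1$ on $E$. By (\ref{psi}) and Stokes' formula, $\int\chi\,dJ_q\le CJ_{q-1}(\supp\chi)$. Repeating this gives a).

For b), let $\|\wedge^qDg\|$ be computed with the metric $\omega$ at the source and $\Omega$ at the target. The density of $J_q$ is comparable to $d^{-sn}\|\wedge^qDg\|^2$. The form $d^c\Psi_{s+1}$ has components of bidegrees $(s+1,s)$ and $(s,s+1)$, and it is uniformly bounded in the metric $\Omega$. Therefore
$$\int\chi\,dJ_{s+1}=-d^{-sn}\!\int d\chi\wedge g^*d^c\Psi_{s+1}\wedge\omega^{k-s-1}\le Cd^{-sn}\!\int_{\supp\chi}\|\wedge^sDg\|\,\|\wedge^{s+1}Dg\|\,\omega^k .$$
Apply the Cauchy--Schwarz inequality separately on $Y$ and on its complement, and use a).
\end{proof}

The next Lemma says that mass leaves exponentially fast a region without stationary closed currents. The slowly varying weights in its proof are a variant of Patterson's trick \cite{Pa}.

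\begin{lem}\label{esc}
Let $0\le t\le r$. Let $O\subset U$ be open and $E\subset O$ compact, with $\sigma_\xi f(\overline O)\subset E$ for $|\xi|\le t$. Assume that all fixed points of $P_t$ in $\cC(\overline U)$ are supported in $E$. Then for every smooth positive form $X$ of bidimension $(s,s)$ with compact support in $U$, the mass of $P_t^nX$ outside $E$ decays exponentially.
\end{lem}

\begin{proof}
We first recall a standard estimate (see \cite{BS}, \cite{Di}). Let $\theta\ge0$ be smooth, and let $Z$ be positive and closed, of bidimension $(s,s)$, near $\supp\theta$. By (\ref{pot}) and CLN, the mass of $Z\wedge g^*\omega^j\wedge\omega^{s-j}$ on $\supp\theta$ is at most $Cd^{jn}$. Using $j=s$, $j=s-1$ and the Cauchy--Schwarz inequality, we get
\begin{equation}\label{cut}
\|P_t^n(\theta Z)\|\le C,\qquad\|dP_t^n(\theta Z)\|\le Cd^{-n/2}.
\end{equation}

We may assume $X=\chi\omega^{k-s}$. Put $X_n=P_t^nX$ and $m_n=\|X_n\|_{O^c}$. The operator $P_t$ sends currents supported in $\overline O$ to currents supported in $E$, so $\|X_{n+1}\|_{E^c}\le Cm_n$. Suppose that $m_n$ does not decay exponentially. For small $\eta>0$ choose $n_0\ge\eta^{-2}$ with $m_{n_0}\ge e^{-\eta n_0/2}$, and put
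$$w_n=e^{-\eta|n-n_0|},\qquad Z_\eta=\sum_{n\ge0}w_nX_n\Big/\sum_{n\ge0}w_nm_n .$$
Then $Z_\eta$ has mass $1$ on the compact set $O^c$ and bounded mass on $E^c$. Since $w_n\le e^{\eta(n-n_0)}$, (\ref{cut}) gives $\|dZ_\eta\|\le Ce^{-\eta n_0/2}$. Also $\|P_tZ_\eta-Z_\eta\|_{E^c}\le C\eta+Ce^{-\eta n_0/2}$.

Let $Z$ be a limit of $Z_\eta$ on the open set $E^c$ as $\eta\to0$. It is positive, closed and nonzero. Take $\theta$ equal to $0$ near $E$ and to $1$ near $O^c$. Then $P_t(\theta Z)=Z$ on $E^c$, and by induction $P_t^n(\theta Z)=Z$ on $E^c$ for $n\ge1$. By (\ref{cut}), a Ces\`aro limit of $P^n_t(\theta Z)$ is a positive closed current supported in $\overline U$ and fixed by $P_t$. It equals $Z$ on $E^c$, a contradiction.
\end{proof}

\textbf{Two trapping regions.}
Let $t>0$ and let $S'\in\cC(\overline U)$ be fixed by $P_t$. By Lemma \ref{av}, $S'$ is smooth and strictly positive on $O=(\supp\Lambda S')[t]$, and its support is $\overline O$. Hence $f(\overline O)=\supp\Lambda S'\subset O$, so $O$ is a trapping region.

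Taking Ces\`aro limits, choose a fixed point of $P_r$ in each $\cC(D_i)$, and let $S$ be their average. Put
$$F=\supp\Lambda S,\qquad V=F[r],\qquad E_0=\overline{F[b]}\subset V,\qquad E_1=\overline{f(\overline U)[r]}\subset U .$$
Then $f(\overline V)=F$. By (T2),
\begin{equation}\label{ces}
\frac1n\sum_{j<n}\Lambda^jS\to\frac1m\sum_i\tau_i ,
\end{equation}
so all the $\tau_i$ are supported in $F$.

Next choose $S^*\in\cC(f(\overline U))$ whose support $F^*$ contains the supports of all elements of $\cC(f(\overline U))$. A convex combination of a dense sequence has this property. Put $V^*=F^*[a]$. Then $f(\overline{V^*})=\supp\Lambda K_aS^*\subset F^*$. We estimate volumes first on $V$, then on $V^*$, and finally on $U$.

\begin{lem}\label{rec}
There is $\kappa>0$ such that for every compact $E\subset V$, all amplitudes $\vp_1,\dots,\vp_n\in(0,a]$ and all admissible $\Omega$,
$$\EE\,J_{s+1}(g,\Omega)(E)\le C_E\prod_{j=1}^n\Big(1+\frac{\kappa}{\log(r/\vp_j)}\Big)^{-1}.$$
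\end{lem}

\begin{proof}
Define currents supported in $\overline V$ by $S_0=P_aS$, $W_0=R_{a,r}\Lambda S$ and
$$S_j=P_{\vp_j}S_{j-1},\qquad W_j=R_{\vp_j,r}\Lambda S+P_{\vp_j}W_{j-1}.$$
Then $W_j\ge0$, and $dd^cW_j=S-S_j$ by induction. By (\ref{phi}),
$$\|\Lambda W_j\|=\langle\Lambda S-\Lambda S_j,\varphi_*\rangle\le C .$$
Put $\varphi_n=\Psi_{s+1}$, $\varphi_{j-1}=P_{\vp_j}^*\varphi_j$, $\Theta_j=dd^c\varphi_j$ and $I_j=\langle W_j,\Theta_j\rangle$. The forms $\Theta_j$ are positive on $U$. By strict positivity,
$$I_j-I_{j-1}=\langle R_{\vp_j,r}\Lambda S,\Theta_j\rangle\ge\langle R_{a,r}\Lambda S,\Theta_j\rangle\ge c\,\|\Theta_j\|_{E_0}.$$
On the other hand, the monotonicity and convexity in Lemma \ref{av} c) give
\begin{align*}
I_{j-1}&=\langle K_{\vp_j}\Lambda S-K_{\vp_j}\Lambda S_{j-1},\varphi_j\rangle\\
&\le\langle K_a\Lambda(S-S_{j-1}),\varphi_j\rangle+\langle(K_a-K_{\vp_j})\Lambda S_{j-1},\varphi_j\rangle\\
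&\le\langle K_a\Lambda W_{j-1},\Theta_j\rangle+\frac{\log(a/\vp_j)}{\log2}\,\langle R_{a,b}\Lambda S_{j-1},\Theta_j\rangle .
\end{align*}
The forms $K_a\Lambda W_{j-1}$ and $R_{a,b}\Lambda S_{j-1}$ are uniformly bounded and supported in $E_0$. So $I_{j-1}\le C\log(r/\vp_j)\|\Theta_j\|_{E_0}$, and therefore
$$I_j\ge\big(1+\kappa/\log(r/\vp_j)\big)I_{j-1}.$$
Finally $I_0\ge c_E\|\Theta_0\|_E=c_E\,\EE J_{s+1}(E)$, while $I_n=\langle S-S_n,\Psi_{s+1}\rangle\le C\langle S+S_n,\Omega^s\rangle=2C$.
\end{proof}

\begin{lem}\label{har}
There is $\rho<1$ with the following properties.

a) $\|P_a^nW\|\le C\rho^n\|W\|$ for all positive currents $W$ of bidimension $(s+1,s+1)$ supported in $\overline U$.

b) Let $E\subset V^*$ be compact, $0<\vp\le a/2$ and $N\ge1$. Let $\varphi$ be a smooth real $(s,s)$-form with $\Theta=dd^c\varphi\ge0$ on $U$. Then
$$\|(P_\vp^*)^N\Theta\|_E\le C_E\log(r/\vp)\,\big(\|\Theta\|_{E_0}+\rho^N\|\Theta\|_{E_1}\big).$$
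\end{lem}

\begin{proof}
We first check that Lemma \ref{esc} applies for $t\in\{a,b\}$, with $O=V$ and $E=E_0$. Let $S'$ be an extremal point of the compact convex set of fixed points of $P_t$ in $\cC(\overline U)$. It is strictly positive on a trapping region which, by (T2), contains some $\supp\tau_i$. Thus $S'\ge cK_\vp\tau_i$ for a small $\vp$. Applying Ces\`aro means of $P_t$ gives $S'\ge cS''$, where $S''\in\cC(E_0)$ is fixed by $P_t$. By extremality $S'=S''$. By the Krein--Milman theorem all the fixed points are supported in $E_0$.

a) We have $P_aW\le C\|W\|\mathbf 1_{E_1}\omega^{k-s-1}$. So, with all amplitudes equal to $a$ and $g$ of length $n$,
\begin{equation}\label{norm}
\|P_a^{n+1}W\|\le C\|W\|\,\EE J_{s+1}(g,\omega)(E_1).
\end{equation}
By Lemma \ref{cs} a) the powers of $P_a$ are bounded in mass norm. For the same reason they are bounded in bidimension $(s,s)$.

Now let $g$ have length $2n$, and let $g'$ consist of its first $n$ steps. We apply Lemma \ref{cs} b) with $E=E_1$ and $Y=g'^{-1}(E_0)$. By Lemma \ref{esc},
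$$\EE J_s(E'\setminus Y)=\big\|P_a^n\big(\mathbf 1_{E_0^c}P_a^n(\mathbf 1_{E'}\omega^{k-s})\big)\big\|\to0 .$$
The forms $P_a^n(\mathbf 1_{E'}\omega^{k-s-1})$ are uniformly bounded. So by Lemma \ref{rec},
$$\EE J_{s+1}(E'\cap Y)\le C\|P_a^n(\mathbf 1_{E_0}\omega^{k-s-1})\|\to0 .$$
By (\ref{norm}), some power of $P_a$ divides the mass of every $W$ by at least $2$. This proves a).

b) Let $\Phi$ be the function of Lemma \ref{av} c) for $X=S^*$. The form $R_{a/2,a}S^*$ is strictly positive on $V^*$, so
\begin{align*}
c_E\|(P_\vp^*)^N\Theta\|_E&\le\Phi(\vp,a)-\Phi(\vp,\vp)\le\Phi(a,a)-\Phi(\vp,\vp)\\
&\le\frac{\log(a/\vp)}{\log2}\big(\Phi(b,b)-\Phi(a,a)\big).
\end{align*}
Put $S^*_l=(\Lambda K_b)^lS^*$. Replacing $a$ by $b$ one step at a time, we obtain
$$\Phi(b,b)-\Phi(a,a)=\sum_{l=0}^N\langle P_a^{N-l}R_{a,b}S^*_l,\Theta\rangle .$$
Split $S^*_l$ into its parts on $F$ and outside $F$. By Lemma \ref{esc} for $t=b$, the second part has mass at most $C\rho_0^l$, for some $\rho_0<1$ for which a) also holds. By a) and Lemma \ref{av} a), the first part contributes a form supported in $E_0$ of sup norm at most $C\rho_0^{N-l}$. The second contributes a form supported in $E_1$ of sup norm at most $C\rho_0^N$. Sum over $l$ and take $\rho\in(\rho_0,1)$.
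\end{proof}

\begin{thm}\label{vol}
There is $\delta_0>0$ with the following property. Let $0<\delta\le\delta_0$ and $0<\vp_0\le a/2$. Then for every large $n$ there are amplitudes $0\le\vp_j\le\vp_0e^{-\delta j}$, $1\le j\le n$, such that for all $q>s$ and all admissible $\Omega$,
$$\EE\int_{E_1}g^*\Omega^q\wedge\omega^{k-q}\le C\,n^{-k-1}d^{sn},$$
where $C$ is independent of $n$ and $\Omega$.
\end{thm}

\begin{proof}
Fix compact neighbourhoods $E^*\Subset E^{**}$ of $F^*$ in $V^*$. We claim that for each compact $E\subset U$ there is $\eta>0$ such that, whenever the first $N$ amplitudes of $g$ vanish,
\begin{equation}\label{out}
J_s(g,\Omega)\big(E\setminus f^{-N}(E^*)\big)\le Ce^{-\eta N}.
\end{equation}
Indeed, by (\ref{pot}) the form $\Omega'=d^{-n}g^*\Omega$ equals $\omega_N+dd^cv$ with $|v|\le Cd^{-N}$. For $0\le j\le s$ let $\theta_j=\chi_j\cdot(\chi_j'\circ f^N)$. Here $\chi_j,\chi'_j$ are fixed cut-off functions, $\chi_j$ is supported in $U$, and $\chi_j'$ vanishes on $F^*$. We choose them so that $\chi_s=1$ on $E$, $\chi'_s=1$ outside $E^*$, and $\theta_{j-1}=1$ on $\supp\theta_j$. With $\tilde\omega=\omega_N+d^{-N}\omega$ we have $\pm dd^c\theta_j\le Cd^N\theta_{j-1}\tilde\omega$. So Stokes' formula gives
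$$\int\theta_j\,\Omega'^{\,j}\wedge\tilde\omega^{s-j}\wedge\omega^{k-s}\le C\int\theta_{j-1}\,\Omega'^{\,j-1}\wedge\tilde\omega^{s-j+1}\wedge\omega^{k-s}.$$
Hence the left side of (\ref{out}) is at most $C\|\Lambda^N(\chi_0\omega^{k-s})\|_{\PP^k\setminus F^*}+Cd^{-N}$. The claim follows from Lemma \ref{esc} with $t=0$, applied to $F^*\subset V^*$.

By Lemma \ref{cs}, it is enough to prove that for a certain fixed compact $E\subset U$,
\begin{equation}\label{goal}
\EE J_{s+1}\big(E\cap f^{-N}(E^*)\big)+\EE J_s\big(E\setminus f^{-N}(E^*)\big)\le Cn^{-2k-2}.
\end{equation}
Take $N=\lceil(2k+2)\eta^{-1}\log n\rceil$ and $N'=\lfloor\sqrt n\rfloor$, and put
$$\vp_j=0\quad(j\le N),\qquad\vp_j=\vp_0e^{-\delta N'}\quad(N<j\le N'),\qquad\vp_j=\vp_0e^{-\delta j}\quad(j>N').$$
The second term of (\ref{goal}) is then controlled by (\ref{out}).

Let $\Theta_j=(P_{\vp_n}\cdots P_{\vp_{j+1}})^*\Omega^{s+1}$. Lemma \ref{rec} gives $\|\Theta_{N'}\|_{E_0}\le C(N'/n)^{\kappa/\delta}$, and Lemma \ref{cs} gives $\|\Theta_{N'}\|_{E_1}\le C$. By (\ref{psi}) we may apply Lemma \ref{har} b), which yields
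$$\|\Theta_N\|_{E^{**}}\le C\sqrt n\,\big(n^{-\kappa/(2\delta)}+\rho^{N'-N}\big).$$
The current $f_*\omega$ has continuous local potentials. So $f^N_*\omega=d^{(k-1)N}\omega+dd^cv_N$ with $|v_N|\le Cd^{kN}$. Also $f^N_*(\omega^{k-s-1})\le d^{kN}(f^N_*\omega)^{k-s-1}$ outside the critical values. By CLN, the first term of (\ref{goal}) is
$$d^{-sN}\int_{E^*}\Theta_N\wedge f^N_*(\omega^{k-s-1})\le Cd^{k^2N}\|\Theta_N\|_{E^{**}}.$$
The factor $d^{k^2N}$ is bounded by a power of $n$ which does not depend on $\delta$. Hence (\ref{goal}) holds when $\delta$ is small enough.
\end{proof}

\textbf{Counting preimages along prehistories.}
Let $\nu$ be an ergodic measure on $A$ with entropy $h>0$. Let $(\hat A,\hat f,\hat\nu)$ be the natural extension, whose points are the full orbits $\hat x=(x_j)_{j\in\mathbb Z}$. The Lyapunov exponents are counted with complex multiplicity and may equal $-\infty$. Let $q$ be the number of nonnegative ones; by Ruelle's inequality $q\ge1$. Put $p=k-q$.

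Let $\Pi(\hat x)$ be the projective $p$-plane through $x_0$ tangent to the stable Oseledets space. We write $(z,w)\in\CC^q\times\CC^p$, use the norm $\max(|z|,|w|)$, and denote its balls about $0$ by $B(\cdot)$. When $p=0$, planes and graphs are points. Fix $\lambda\in(0,1)$ smaller than the moduli of all nonzero exponents. We call $\delta>0$ \textit{small} if $\delta\le1/100$ and $e^{-\lambda}+20\delta\le1$.

\begin{lem}\label{chart}
Let $\delta$ be small and $\hat\nu(\hat Y)>0$. For almost every $\hat x$ there are an affine chart $\psi_{\hat x}:\CC^k\to\PP^k$ with $\psi_{\hat x}(0)=x_0$ and a number $\ell(\hat x)\ge1$, both measurable in $\hat x$, such that $\ell\circ\hat f^{\pm1}\le e^\delta\ell$ and:

1) $\psi_{\hat x}(B(4))\subset E_1$, and $\ell(\hat x)^{-1}|v-v'|\le\dist(\psi_{\hat x}v,\psi_{\hat x}v')\le|v-v'|$ on $B(4)$.

2) On $B(2)$ we have $\psi_{\hat f\hat x}^{-1}f\psi_{\hat x}=(L^+z,L^-w)+\mathcal E$. Here $L^\pm$ are linear, $\|(L^+)^{-1}\|\le e^\delta$, $\|L^-\|\le e^{-\lambda}$, $\mathcal E(0)=0$ and $\mathrm{Lip}\,\mathcal E\le\delta/2$. If no exponent is zero, then $\|(L^+)^{-1}\|\le e^{-\lambda}$.

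3) If $\ell(\hat x)|\xi|\le1$, replacing $f$ by $\sigma_\xi f$ changes this map by at most $\ell(\hat x)|\xi|$ in $C^1(B(2))$.

4) $\psi_{\hat x}^{-1}\Pi(\hat x)$ is the graph of a linear map $w\mapsto z$ of norm at most $1/2$.

5) On a set $\hat P\subset\hat Y$ of positive measure we have $\ell\le\ell_0$ and $\psi_{\hat x}=\psi(\zeta(\hat x)+\cdot)$, where $\psi$ is a fixed chart and $|\zeta(\hat x)|\le\delta$.
\end{lem}

\begin{proof}
We use the Oseledets--Pesin theorem for non-invertible cocycles, which needs no integrability of the inverse (\cite[Theorem 2]{DF}; see also \cite{N1}, \cite[Section 6]{Du}). It gives an invariant splitting into the spaces of nonnegative and of negative exponents, with $Df$ invertible on the first. For each $\eta>0$, the constants in the exponential bounds and the inverse of the angle are bounded by a function which changes by a factor at most $e^\eta$ under $\hat f$.

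Take $\eta\ll\delta$ and identify the two spaces, with their Lyapunov norms, with $\CC^q$ and $\CC^p$. Compose with a homothety of small, slowly varying ratio, and with the standard affine chart centred at $x_0$. This gives 1)--4) with room to spare. By separability there is $\hat P\subset\hat Y$ of positive measure on which $\ell$ is bounded and all the charts are as close as we wish to one of them, $\psi$. On $\hat P$ replace $\psi_{\hat x}$ by $\psi(\psi^{-1}(x_0)+\cdot)$. This is an arbitrarily $C^1$-small change on bounded sets, so 1)--4) persist.
\end{proof}

\begin{lem}\label{gt}
Let $\delta$ be small. Let $\mathcal F=(L^+z,L^-w)+\mathcal E$ be holomorphic on $B(2)$, with $\|(L^+)^{-1}\|\le\alpha\le e^\delta$, $\|L^-\|\le e^{-\lambda}$, $\mathrm{Lip}\,\mathcal E\le\delta$ and $|\mathcal E(0)|\le\delta$. Let $z=\gamma(w)$ be a holomorphic $1$-Lipschitz graph over $|w|<\frac12-\delta$, with $|\gamma(0)|\le\delta$.

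Then the points of $\{|z|\le1,\ |w|<\frac12+\delta\}$ sent by $\mathcal F$ into this graph form a holomorphic $1$-Lipschitz graph $z=\gamma'(w)$, and
$$|\gamma'(0)|\le\alpha e^{3\delta}\big(|\gamma(0)|+2|\mathcal E(0)|\big).$$
On the new graph $\mathcal F$ is a contraction, with values in $\{|w|\le\frac12-3\delta\}$. If the data depend holomorphically on parameters, so does $\gamma'$.
\end{lem}

\begin{proof}
Write $\mathcal E=(\mathcal E^+,\mathcal E^-)$. On the given domain $|L^-w+\mathcal E^-|\le e^{-\lambda}(\frac12+\delta)+2\delta\le\frac12-3\delta$. The equation to be solved is
$$z=(L^+)^{-1}\big[\gamma(L^-w+\mathcal E^-(z,w))-\mathcal E^+(z,w)\big].$$
For fixed $w$, the right side is a $2\delta e^\delta$-contraction of $\{|z|\le1\}$ into its interior. So there is a unique solution, holomorphic in $w$ and in the parameters. Two solutions satisfy $|\Delta z|\le e^\delta(e^{-\lambda}+2\delta)\max(|\Delta z|,|\Delta w|)$, hence $|\Delta z|\le|\Delta w|$. Their images are at distance at most $(e^{-\lambda}+\delta)|\Delta w|$. For $w=0$ we get $|z|\le\alpha(|\gamma(0)|+2|\mathcal E(0)|+2\delta|z|)$, which gives the stated bound.
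\end{proof}

We call $|\gamma(0)|$ the \textit{offset} of the graph. Fix a small $\delta$ and charts as in Lemma \ref{chart}, and put $t_n=\delta e^{-5\delta n}$.

\begin{defn}
A \textbf{vertical disk} is a holomorphic $1$-Lipschitz graph over $|w|<\frac12$ in the chart $\psi$, with offset at most $3\delta$.

Let $\Gamma$ be a vertical disk and $\hat x\in\hat P\cap\hat f^{-n}\hat P$. Suppose that the offset of $\Gamma$ in the chart $\psi_{\hat f^n\hat x}$ is at most $t_n/2$. Applying Lemma \ref{gt} backwards gives graphs of offset at most $t_j$ in the charts $\psi_{\hat f^j\hat x}$. The graph at time $0$ restricts to a vertical disk, the \textbf{preimage of $\Gamma$ along $\hat x$}. Let $\cG_n(\Gamma)$ be the set of distinct vertical disks obtained in this way, and put $N_n=\sup_\Gamma\mathrm{Card}\,\cG_n(\Gamma)$.
\end{defn}

\begin{thm}\label{count}
In the above setting, $\displaystyle\limsup_{n\to\infty}e^{-nh}N_n>0$.
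\end{thm}

\begin{proof}
Put $\theta=\hat\nu(\hat P)$, and suppose that $N_n\le4^{-2/\theta}e^{nh}$ for all $n\ge n_0$. We shall cut orbits at their visits to $\hat P$ at times divisible by $n_0$. Take a small $\delta'$, to be chosen in terms of $n_0$, and a second family of charts $(\psi'_{\hat x},\ell')$ given by Lemma \ref{chart} for $\delta'$.

By the theorems of Birkhoff and Egorov there is $\hat P'\subset\hat P$ of positive measure with two properties: $\ell'$ is bounded on $\hat P'$, and the frequency of visits to $\hat P$ under $\hat f^{n_0}$ converges uniformly on $\hat P'$ to a limit which is at least $\theta$. For infinitely many $M=Jn_0$, the set $\hat Z_M=\hat P'\cap\hat f^{-M}\hat P'$ has measure at least $\hat\nu(\hat P')^2/2$. Take such an $M$ large and $\hat x\in\hat Z_M$. Let $0=m_0<\dots<m_l=M$ be the multiples of $n_0$ at which the orbit lies in $\hat P$. By uniform convergence,
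$$l\ge\theta J/2,\qquad m_i-m_{i-1}\le\delta'M .$$

Fix an $e^{-7\delta'M}$-dense set of projective $p$-planes with at most $Ce^{C_k\delta'M}$ elements, where $C_k$ depends only on $k$. Choose in it a plane $\Pi'$ nearest to $\Pi(\hat f^M\hat x)$. In the chart $\psi'_{\hat f^M\hat x}$ it is a $1$-Lipschitz graph of offset at most $e^{-6\delta'M}$. Pulling it back in the second family of charts gives graphs of offset at most $t:=e^{-2\delta'M}$ at all times $0\le j\le M$.

Let $y$ be the point with $w=0$ on the graph at time $0$. The coordinates of $f^jy$ satisfy
$$|z_j|\le t+|w_j|,\qquad|w_{j+1}|\le e^{-\lambda}|w_j|+\delta'(t+|w_j|).$$
By induction $|w_j|\le t$. Thus
\begin{equation}\label{shadow}
f^My\in\Pi',\qquad\dist(f^jy,x_j)\le2e^{-2\delta'M}\quad(0\le j\le M).
\end{equation}

We now return to the first family of charts. Along the orbit segment $\ell\le\ell_0e^{\delta\delta'M}$, so the coordinates of $f^jy$ have norm at most $e^{-\delta'M}$. The plane $\Pi'$ defines a vertical disk $\Gamma_l$ containing $f^My$. Suppose that $\Gamma_i$ is a vertical disk containing $f^{m_i}y$. Its offset at $\hat f^{m_i}\hat x$ is at most $2e^{-\delta'M}\le t_{m_i-m_{i-1}}/2$. So it has a preimage $\Gamma_{i-1}\in\cG_{m_i-m_{i-1}}(\Gamma_i)$ along $\hat f^{m_{i-1}}\hat x$. By Lemma \ref{gt} this preimage contains $f^{m_{i-1}}y$. We end with a vertical disk $\Gamma_0\ni y$.

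There are at most $2^J$ choices for the times $m_i$. So, as $\hat x$ varies in $\hat Z_M$, the number of disks $\Gamma_0$ is at most
$$Ce^{C_k\delta'M}\cdot2^J\cdot(4^{-2/\theta})^{\theta J/2}e^{Mh}=C\exp\Big(M\big(h+C_k\delta'-\tfrac{\log2}{n_0}\big)\Big).$$
On each $\Gamma_0$ the maps $f^j$, $j\le M$, are $1$-Lipschitz functions of $w$. Fix $\vp>0$. By (\ref{shadow}), for large $M$ the projection of $\hat Z_M$ is covered by Bowen balls of length $M$ and radius $\vp$, with at most $C(\vp)$ balls for each $\Gamma_0$.

By Katok's formula \cite[Theorem 1.1]{Ka}, $h$ is the limit as $\vp\to0$ of the lower growth rate of the number of such balls needed to cover a set of a given positive measure. Hence $h\le h+C_k\delta'-(\log2)/n_0$. This is false for $\delta'$ small enough.
\end{proof}

We need one more fact, about the trace measure $\mu_T=T^s\wedge\omega^{k-s}$. Since $T$ has continuous potentials, $\mu_T$ does not charge proper analytic sets. As $f^*T^s=d^sT^s$, it follows that $f_*\mu_T\ll\mu_T$.

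\begin{lem}\label{phys}
Let $\chi\ge0$ be smooth with compact support in $U$. Every limit of $\frac1n\sum_{j<n}f^j_*(\chi\mu_T)$ is a linear combination of $\nu_1,\dots,\nu_m$.
\end{lem}

\begin{proof}
Let $Y$ be the set of points of $U$ whose orbit never enters $V$, and put $T'=\mathbf 1_YT^s$. We first show that $T'=0$.

Take $0\le\theta\le1$ smooth, equal to $0$ near $F$ and to $1$ near $V^c$. Then $(\theta\circ f^n)T^s\to T'$ on $U$. For compact $E\subset U$ the Cauchy--Schwarz inequality gives
$$\|d(\theta\circ f^n)\wedge T^s\|_E^2\le C\mu_T\big(f^{-n}(V\setminus F)\big)\int_E(f^n)^*\omega\wedge T^s\wedge\omega^{k-s-1}.$$
The sets $f^{-n}(V\setminus F)$ are pairwise disjoint. The integral is bounded, because $(f^n)^*\omega\wedge T^s=-dd^c((G\circ f^n)T^s)$ on $U$ by (T1). So $T'$ is closed in $U$.

Let $X\in\cC(U)$ be smooth. By Lemma \ref{av} b), the number $\langle P_tX,T'\rangle=d^{-s}\langle X,f^*K_t^*T'\rangle$ does not depend on $t\in(0,a]$. Let $t\to0$. Outside the critical set, $f^*K_t^*T'\to d^sT'$ on $U$, since $f^{-1}(Y)\cap U=Y$. No mass concentrates on the critical set. Indeed these currents are dominated by $f^*K_t^*T^s$, which have total mass $d^s$ and converge to $d^sT^s$ outside that set. Hence $\langle P_aX,T'\rangle=\langle X,T'\rangle$.

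By Lemma \ref{esc}, applied as in Lemma \ref{har}, and by Lemma \ref{av} a), we have $P_a^nX\to0$ uniformly outside $V$. Therefore $\langle X,T'\rangle=0$. Taking $X=K_aS^*$ gives $\mu_T(Y\cap V^*)=0$. Letting $n\to\infty$ in (\ref{out}), with $g=f^n$ and $\Omega=\omega$, shows that $\mu_T$-almost every orbit in $U$ enters $V^*$. Since $f(Y)\subset Y$ and $f_*\mu_T\ll\mu_T$, we get $\mu_T(Y)=0$.

The form $S$ is strictly positive on $V$. So for every $\vp>0$ and large $N$, the measure $f^N_*(\chi\mu_T)$ is the sum of a positive measure of mass less than $\vp$ and a positive measure bounded by $C\,S\wedge T^s$. Now $f^j_*(S\wedge T^s)=\Lambda^jS\wedge T^s$, and the wedge product with $T^s$ is continuous on positive closed currents. By (\ref{ces}), the Ces\`aro limits of the second measure are invariant and bounded by $C\sum\nu_i$. By ergodicity they are combinations of the $\nu_i$. Let $\vp\to0$.
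\end{proof}

\begin{thm}\label{main}
Let $f:\PP^k\to\PP^k$ be a holomorphic map of degree $d\ge2$, and let $A$ be an attracting set of dimension $s$, $1\le s\le k-1$, with attracting currents $\tau_1,\dots,\tau_m$. Let $\nu$ be any ergodic measure on $A$ of entropy $s\log d$. Then:

a) $\nu$ has $s$ exponents greater than or equal to $\frac12\log d$, and $k-s$ negative exponents;

b) $\nu=\tau_i\wedge T^s$ for some $i$.

Hence the measures of maximal entropy of $f|_A$ are exactly the convex combinations of the measures $\tau_i\wedge T^s$.
\end{thm}

\begin{proof}
For a vertical disk $\Gamma=\{z=\gamma(w)\}$ put $H=z-\gamma(w)$ and $\Gamma_t=\{H=t\}$. Let $Q=\{|z|<\frac34,\ |w|<\frac12-\delta\}$, in the chart $\psi$.

a) Suppose $q>s$. Choose a small $\delta$ with $6\delta\le\delta_0$, charts as in Lemma \ref{chart}, and $\vp_0\le a/2$ with $\ell_0\vp_0\le\delta^2/2$. For large $n$ take the amplitudes $\vp_j\le\vp_0e^{-6\delta j}$ of Theorem \ref{vol}. Let $\Gamma$ be a vertical disk and $\cG$ a finite subset of $\cG_n(\Gamma)$. For each element of $\cG$ fix an orbit along which it is obtained.

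Along such an orbit, the perturbation at step $j$ has $C^1$ norm at most $\ell_0e^{\delta j}\vp_j\le\delta t_j/2$ in the charts. Also $e^{4\delta}(1+\delta)t_j\le t_{j-1}$. So by Lemma \ref{gt} we can pull back $\Gamma_t$ by $g$ along this orbit, for all $|t|<t_n/2$ and all $\xi_1,\dots,\xi_n$. We obtain $\mathrm{Card}\,\cG$ vertical disks in $E_1\cap g^{-1}(\Gamma_t\cap Q)$.

These disks depend holomorphically on $(t,\xi_1,\dots,\xi_n)$ and are distinct at the origin. So they are distinct for almost all parameters. Distinct vertical disks meet in a set of zero $2p$-dimensional volume, and each has volume at least $c$. Let $\beta=(dd^c\log(t_n^2+|t|^2))^q$, whose mass on $|t|<t_n/2$ is a positive constant. The coarea formula gives
\begin{equation}\label{low}
\EE\int_{E_1\cap g^{-1}(Q)}g^*H^*\beta\wedge\omega^p\ge c\,\mathrm{Card}\,\cG .
\end{equation}

We next dominate $H^*\beta$ by an admissible form. On $Q'=\{|z|<1,\ |w|<\frac12\}$ the function $v_0=(Cn)^{-1}\log(t_n^2+|H|^2)$ is plurisubharmonic, and $|v_0|\le1$ for a suitable $C$. Fix a smooth convex function on $\CC^k$ which is less than $-2$ on $Q$ and greater than $2$ near $\CC^k\setminus Q'$. Take its regularized maximum with $v_0$, and multiply by a fixed cut-off function equal to $1$ near $\overline{Q'}$. This gives a smooth function $v$ on $\PP^k$ with $|v|\le C$, $dd^cv\ge-C\omega$, and $v=v_0$ on $Q$. For a small fixed $c_1>0$, the form $\Omega=\omega+c_1dd^ce^v$ is admissible and $\Omega\ge c\,dd^cv_0$ on $Q$. Thus $H^*\beta\le Cn^q\Omega^q$ on $Q$.

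The constants do not depend on $\Gamma$ or $n$. So (\ref{low}) and Theorem \ref{vol} give $N_n\le Cd^{sn}/n$, which contradicts Theorem \ref{count}. Therefore $q\le s$.

Write the exponents as $\chi_1\ge\dots\ge\chi_k$, and let $l<s$ be the number of those strictly greater than $\chi_s$. We have
$$h\le l\log d+2\sum_{j>l}\max(\chi_j,0).$$
For $l=0$ this is Ruelle's inequality. For $l>0$ it is the inequality of de Th\'elin \cite{dT}, in the form without integrability assumptions given in \cite[Theorem D]{Du}. Since $h=s\log d$ and $\chi_{s+1}<0$, we get $\chi_s\ge\frac12\log d$.

b) Now $q=s$ and no exponent vanishes. Apply Lemma \ref{chart} to a set $\hat Y$ on which $\frac1n\sum_{j<n}\delta_{x_j}\to\nu$ uniformly. By Theorem \ref{count}, for infinitely many $n$ there are a vertical disk $\Gamma$ and a finite $\cG\subset\cG_n(\Gamma)$ with $\mathrm{Card}\,\cG\ge cd^{sn}$.

We use no perturbation here. Each backward step multiplies the offset by at most $\vartheta=e^{3\delta-\lambda}<1$. So all the $\Gamma_t$ with $|t|<\delta/2$ can be pulled back along the orbits associated with $\cG$. Let $Y_n\subset E_1$ be the union of the resulting disks. As before, they are distinct for almost every $t$. Moreover $H^*(dd^c|t|^2)^s\le C\omega^s$ on $Q$. Let $\chi$ be a cut-off function supported in $U$ and equal to $1$ on $E_1$, and put $\mu_n=\chi\,\omega_n^s\wedge\omega^{k-s}$. The coarea formula gives
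$$\mu_n(Y_n)\ge cd^{-sn}\,\mathrm{Card}\,\cG\ge c'>0 .$$

Let $y\in Y_n$ lie on a disk obtained along $\hat x$. The coordinates of $f^jy$ satisfy
$$|z_j|\le|w_j|+\vartheta^{n-j},\qquad|w_{j+1}|\le(e^{-\lambda}+\delta)|w_j|+\vartheta^{n-j}.$$
Hence $\sum_{j<n}\dist(f^jy,x_j)\le C$, and $\frac1n\sum_{j<n}\delta_{f^jy}\to\nu$ uniformly for $y\in Y_n$. So every limit of $\frac1n\sum_{j<n}f^j_*\mu_n$ along our sequence is at least $c'\nu$.

On the other hand $\omega_n-T=-dd^c(d^{-n}G\circ f^n)$. For a smooth function $\phi$ we have $\pm dd^c(\chi\cdot\phi\circ f^j)\le C(\omega+d^j\omega_j)$. Stokes' formula then gives
$$\big|\langle f^j_*(\mu_n-\chi\mu_T),\phi\rangle\big|\le Cd^{j-n}.$$
By Lemma \ref{phys}, the same limits are combinations of the $\nu_i$. Distinct ergodic measures are mutually singular, so $\nu$ is one of the $\nu_i$.

The last assertion follows from (T3) and the ergodic decomposition.
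\end{proof}

\begin{cor}\label{attr}
Every quasi-attractor of $f$ carries finitely many ergodic measures of maximal entropy. Every minimal quasi-attractor, and in particular every attractor, carries exactly one measure of maximal entropy.
\end{cor}

\begin{proof}
Let $A'$ be a quasi-attractor of dimension $s$. If $s=0$ it is a finite union of sinks \cite{Ta}, and if $s=k$ we use \cite{BD}. Otherwise write $A'$ as a decreasing intersection of attracting sets of dimension $s$. Their finite sets of attracting currents decrease. So one of these attracting sets, $A$, has all its attracting currents supported in $A'$. Then $A$ and $A'$ have the same measures of maximal entropy, and Theorem \ref{main} applies.

If $A'$ is minimal, every trapping region which meets $A'$ contains it. So all the $D_i$ contain $A'$. Applying (T2) to $K_\vp\tau_1$ with $\vp$ small shows that $m=1$.
\end{proof}

\begin{cor}\label{betti}
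In the setting of Theorem \ref{main}, let $U$ be any trapping region for $A$. The number of ergodic measures of maximal entropy of $f|_A$ is at most $b_{2s}(U)=\dim H_{2s}(U,\mathbb R)$. In particular there is only one if $U$ retracts by deformation onto an irreducible subvariety of dimension $s$.
\end{cor}

\begin{proof}
Keep one index $i$ for each distinct $\nu_i$, and choose a fixed point $X_i\in\cC(D_i)$ of $P_a$. The $X_i$ are smooth closed forms with compact support in $U$. By Poincar\'e duality it suffices to show that their classes in $H^{2k-2s}_c(U,\mathbb R)$ are independent.

Suppose that $X=\sum c_iX_i=dZ$, with $Z$ smooth and compactly supported in $U$. Let $\varphi$ be a smooth $(s,s)$-form, and let $g$ have length $n$ and amplitudes $a$. Since $P_aX=X$, the Cauchy--Schwarz inequality gives, as in Lemma \ref{cs},
$$|\langle X,\varphi\rangle|=d^{-sn}\Big|\EE\int Z\wedge g^*d\varphi\Big|\le C\big(\EE J_{s+1}(g,\omega)(\supp Z)\big)^{1/2}.$$
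The right side tends to $0$ by Lemma \ref{har} a). So $X=0$, and (T2) gives $\sum c_i\tau_i=0$. Hence $\sum c_i\nu_i=0$, and all the $c_i$ vanish.
\end{proof}

\textbf{Remark and examples.}

\ 1) \ Let $X\subset A$ be compact, with $f(X)\subset X$ and $h_{top}(f|_X)=s\log d$. Entropy is upper semicontinuous for smooth maps \cite{N2}, so $X$ carries an ergodic measure of entropy $s\log d$. By Theorem \ref{main}, $X$ contains some $\supp\nu_i$, and $f$ is not expanding on $X$. There are therefore at most $b_{2s}(U)$ pairwise disjoint sets of this kind. For $k=2$ this applies to the terminal saddle sets contained in $U$, which have entropy $\log d$ by \cite{DJ}.

\

\ 2) \ The bound in Corollary \ref{betti} is \textbf{sharp} for all $k$ and $s$. Take $f=[z_0^d:\dots:z_k^d]$. Let $U$ be the set where the $(s+2)$-th largest of the $|z_j|$ is less than half of the largest. Then $A$ is the union of the $\binom{k+1}{s+1}$ coordinate $s$-planes, and $U$ retracts by deformation onto $A$. So $b_{2s}(U)=\binom{k+1}{s+1}$. Each of these planes carries the Haar measure of its unit torus, which has entropy $s\log d$.

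\

\ 3) \ Consider the perturbed H\'enon map
$$f[z:w:t]=[z^2+\alpha wt:zt+\vp w^2:t^2],\qquad|\alpha|>1 .$$
For $R$ large and $\vp\ne0$ small, $U=\{|w|<\max(|z|,R|t|)\}$ is a trapping region of dimension $1$ which retracts onto the line $w=0$. The origin of the chart $t=1$ is a repelling fixed point, and it has no other preimage in $\overline U$. So $A$ has nonempty interior, and removing a suitable small neighbourhood of the origin from $U$ leaves a trapping region of dimension $1$. Thus a trapping region around an attracting current need not contain $A$. Corollary \ref{betti} gives uniqueness on all of $A$, for $f$ and for every other endomorphism of degree at least $2$ which maps $\overline U$ into $U$.

\end{document}
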